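\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A_{d^2}[n]}
\newcommand{\SLZ}{\mathrm{SL}_2\Z}
\newcommand{\GLZ}{\mathrm{GL}_2\Z}
\newcommand{\GL}{\mathrm{GL}^+_2\R}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}}

\title{Teichm\"uller curves in genus two:\\ Slit tori and the parity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-40pt}
\begin{abstract}
Let $W_{d^2}[n]\subset\M_2$ be the curve swept out by the primitive degree $d$ covers of elliptic curves whose two branch points differ by a point of order $n$. The parity conjecture predicts that it has one component for even $n$ and two for odd $n$, apart from four exceptions with $n=1$. Duryev proved this for $d\le5$, and for prime $d$ when $n$ is large.

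We give a short elementary proof of his theorem, which also removes the requirement that $n$ be large: the conjecture holds for every $n\ge2$ whenever $d$ is prime or $d=4$. The proof writes each cover as a connected sum of two tori and simplifies the sum by Dehn twists.
\end{abstract}

\tableofcontents

\section{Introduction}\label{secintro}

This note concerns the Teichm\"uller curves in $\M_2$ that come from torus covers with two critical points. We first state the parity conjecture and the main result. We then divide the proof into two statements about slit tori, and close with an account of earlier work.

\topic{Elliptic covers.}
A holomorphic map $\pi:X\to E$ from a surface of genus $2$ to an elliptic curve is {\em primitive} if it is surjective on integral first homology. For $d\ge2$ and $n\ge1$, let $W_{d^2}[n]\subset\M_2$ consist of the surfaces that admit such a map of degree $d$, with two distinct critical points whose images differ by an element of order $n$.

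\begin{conjecture}[Parity conjecture, see \cite{Dur}]
Suppose that $n\ge2$ or $d\ge6$. Then the number of irreducible components of $W_{d^2}[n]$ is $1$ for even $n$ and $2$ for odd $n$.
\end{conjecture}

The main theorem of \cite{Dur} confirms the conjecture (i) for $d=2,3,4,5$; (ii) for primes $d$ and $n$ with $n>(d^3-d)/4$; and (iii) for prime $d$ and all $n$ beyond some constant $C_d$. We will prove:

\begin{theorem}\label{main}
If $d$ is prime or $d=4$, then the parity conjecture is true for all $n\ge2$.
\end{theorem}

This contains (i), since the conjecture makes no assertion for $n=1$ and $d\le5$. It also contains (ii), and it gives (iii) with $C_d=1$. From now on we fix $d\ge2$ and $n\ge2$.

\topic{Slit tori.}
Identify $\C$ with $\R^2$. Let $\A$ be the set of translation surfaces $(X,\omega)$ of genus $2$ and area $d$ whose absolute periods form the lattice $\Z^2$, and which have two simple zeroes $p_1,p_2$ such that $\int_{p_1}^{p_2}\omega$ has order $n$ in $\R^2/\Z^2$. The components of $W_{d^2}[n]$ correspond to the $\SLZ$ orbits in $\A$ (Proposition~\ref{proporbits}).

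Let $\Lambda_1,\Lambda_2\subset\R^2$ be lattices, and let $[0,v]$ be a segment that meets them only at $0$. Cut the tori $E_i=\R^2/\Lambda_i$ along the images of this segment and glue them crosswise. A presentation of a surface in this form is a {\em splitting} $(\Lambda_1,\Lambda_2,v)$. The surface lies in $\A$ exactly when $\Lambda_1+\Lambda_2=\Z^2$, the indices of the two lattices add up to $d$, and
$$
nv=(j,k)\in\Z^2,\quad\mbox{with } c=\gcd(j,k)\mbox{ prime to } n.
$$
We call $c$ the {\em content} of the splitting. The splitting is {\em tame of type $(a,b)$} if
$$
\Z^2/\Lambda_1\cong\Z/a,\qquad \Z^2/\Lambda_2\cong\Z/b,\qquad \gcd(a,b)=1,\qquad c<n,\qquad \gcd(c,d)\le2 .
$$
A surface in $\A$ is {\em tame} if it has a tame splitting. Theorem~\ref{main} is the combination of the next two results.

\begin{theorem}\label{thmtame}
For all $d,n\ge2$, the tame surfaces in $\A$ form one $\SLZ$ orbit if $n$ is even and two if $n$ is odd.
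\end{theorem}

\begin{theorem}\label{thmall}
If $d$ is prime or $d=4$, then every surface in $\A$ is tame.
\end{theorem}

Both rest on a single operation on splittings, the twist (\S\ref{secbackground}). Two applications of it and of $\SLZ$ organize the proof. One puts every surface in a normal form (\S\ref{secnormal}), from which Theorem~\ref{thmall} follows in a few moves (\S\ref{secprime}, \S\ref{secfour}). The other reduces an integer attached to a tame splitting to $1$ or $2$, and this gives Theorem~\ref{thmtame} (\S\ref{sectame}). The hypothesis on $d$ enters only in the last two sections. We do not settle the case $n=1$, or composite $d>4$.

\topic{Previous work on the parity conjecture.}
The other Teichm\"uller curves generated by $1$-forms of genus two were classified by McMullen \cite{McM05,McM06}; see also \cite{HL}. Kappes and M\"oller \cite{KM} study $W_{d^2}[n]$ through theta functions, and Jeffreys and Matheus \cite{JM} derive consequences of the conjecture.

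Duryev's proof, as given in the arXiv version of \cite{Dur}, realizes $\A$ as a set of rational points in a square-tiling of the modular curve $X(d)$. It draws on the illumination theorem of \cite{LMW}, estimates for primes, a computer check, and the explicit tilings for $d\le5$. None of these is needed here, and we assume no result of \cite{Dur}.

\topic{Related research.}
Connected sums of tori were developed as a tool in genus two in \cite{McM07}. Our strategy is modeled on McMullen's treatment of forms with a double zero by prototypes and butterfly moves \cite{McM05}. In particular, Theorem~\ref{thmnormal} is an analogue of his passage to reduced prototypes. The twist in the generality of Lemma~\ref{lemtwist} is that of Cheung and Masur \cite[\S3]{CM}. Integer Weierstrass points were used as an invariant in \cite{HL}, and for $W_{d^2}[n]$ in \cite{Dur}. The twists of \S\ref{sectame} take place in the directions that correspond to Duryev's {\em eaves}, and the heights $n-1$ and $n-2$ chosen there also occur in his count of unipotent orbits.


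\section{Background on orbits and splittings}\label{secbackground}

This section passes from curves to orbits and then supplies two lemmas, one for changing a splitting and one for finding it. The first step is standard:

\begin{proposition}\label{proporbits}
The irreducible components of $W_{d^2}[n]$ are in bijection with the $\SLZ$ orbits in $\A$.
\end{proposition}

\begin{proof}
Integrating $\omega$ presents each element of $\A$ as a primitive degree $d$ cover of $\R^2/\Z^2$, branched over $0$ and a point of order $n$. Hence $\A$ is finite, and $W_{d^2}[n]$ is the image of $\GL\cdot\A$ in $\M_2$. By finiteness each element has a lattice stabilizer, so its $\GL$ orbit projects onto an irreducible algebraic curve, its Teichm\"uller curve \cite{Vee}.

Suppose that two elements give the same curve. Its preimage in Teichm\"uller space is a countable union of Teichm\"uller discs of either one, so a disc of the first shares two points with a disc of the second. By Teichm\"uller's uniqueness theorem, the forms generating these discs at a common point are proportional. Thus the two elements differ by a matrix in $\GL$. This matrix preserves the period lattice $\Z^2$, so it lies in $\SLZ$.
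\end{proof}

\topic{Notation.}
We write $X\sim Y$ for surfaces in the same $\SLZ$ orbit. We put $u\wedge v=\det(u,v)$, and $A\wedge B$ denotes the group generated by all $u\wedge v$ with $u\in A$ and $v\in B$. We will use repeatedly that, for integers $x,y$ and $N\ne0$,
\begin{equation}\label{crt}
\gcd(x+ty,\,N)=\gcd(x,y,N)\quad\mbox{for some } t\in\Z .
\end{equation}
To see this, divide by $\gcd(x,y,N)$ and let $t$ be the product of the primes that divide $N$ but not $x$.

\topic{Twists.}
A basis $(u_i,f_i)$ of $\Lambda_i$ is {\em adapted} to $v$ if
$$
0<u_i\wedge v\le u_i\wedge f_i .
$$
When $\Lambda_i\subset\Z^2$ and $v\notin\Z^2$, this inequality already forces $[0,v]$ to meet $\Lambda_i$ only at $0$. The closed geodesics in direction $u_i$ through the ends of the slit divide the slit torus $E_i$ into two pieces. One is a parallelogram $R_i$ with sides $u_i$ and $v$. The other is a cylinder $C_i$, possibly of height zero, with core vector $u_i$ and crossing vector $f_i-v$.

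\begin{lemma}\label{lemtwist}
Take a splitting of $X\in\A$ with adapted bases. Let $z$ be an integer multiple of $u_1+u_2$ such that $u_i\wedge(v+z)>0$ for $i=1,2$. Keeping $u_1,u_2$ and adding $z$ to each of $v,f_1,f_2$ gives another splitting of $X$.
\end{lemma}

The condition on $z$ holds automatically when $u_1$ and $u_2$ are parallel.

\begin{proof}
In $X$ the parallelograms $R_1,R_2$ are joined along their $v$-sides and form an annulus $R$. Let $\ell$ be the infinite broken line whose edges are alternately $u_1$ and $u_2$. Then $R$ is the strip between $\ell$ and $\ell+v$, taken modulo translation by $u_1+u_2$ (Figure~\ref{figtwist}). We recover $X$ by attaching $C_i$ to the two $u_i$-edges of $R$, for $i=1,2$. The new bases are adapted to $v+z$, so the same description applies to the new data. It involves the same cylinders, because $f_i-v$ is unchanged, and the same annulus, because $\ell+z=\ell$.
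\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,>=stealth]
\fill[gray!12] (0,0)--(1.5,0)--(2.5,-0.35)--(4,-0.35)--(5,-0.7)--(5.5,0.9)--(4.5,1.25)--(3,1.25)--(2,1.6)--(0.5,1.6)--cycle;
\draw[thick] (0,0)--node[below]{$u_1$}(1.5,0)--node[below]{$u_2$}(2.5,-0.35)--node[below]{$u_1$}(4,-0.35)--node[below]{$u_2$}(5,-0.7) node[right]{$\ell$};
\draw[thick] (0.5,1.6)--(2,1.6)--(3,1.25)--(4.5,1.25)--(5.5,0.9) node[right]{$\ell+v$};
\draw[->] (0,0)--node[left]{$v$}(0.5,1.6);
\draw (1.5,0)--(2,1.6) (2.5,-0.35)--(3,1.25) (4,-0.35)--(4.5,1.25) (5,-0.7)--(5.5,0.9);
\draw[->,dashed] (0,0)--(3,1.25);
\node at (1.05,0.75) {$v+z$};
\node at (3.5,0.45) {$R_1$};
\node at (4.75,0.28) {$R_2$};
\end{tikzpicture}
\caption{The strip that covers $R$, and the new slit for $z=u_1+u_2$.}
\label{figtwist}
\end{figure}

\topic{Simple cylinders.}
A maximal cylinder is {\em simple} if each of its two boundary components is a single saddle connection.

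\begin{lemma}\label{lemcyl}
Every $X\in\A$ contains a simple cylinder. For every simple cylinder $C\subset X$ there is a splitting with adapted bases such that $C_1=C$ and $u_2$ is a positive multiple of $u_1$.
\end{lemma}

\begin{proof}
As a finite cover of $\R^2/\Z^2$, the surface decomposes into cylinders in every rational direction. The hyperelliptic involution $\eta$ has derivative $-1$ and exchanges the zeroes. It preserves every maximal cylinder. Otherwise the core and its image would be disjoint nonseparating curves, homologous up to sign. In genus two such curves bound an annulus, and by Gauss--Bonnet this annulus contains no zero, so they would lie in the same cylinder after all. Thus $\eta$ exchanges the two boundary components of each cylinder.

Since $n\ge2$, one coordinate of $\int_{p_1}^{p_2}\omega$ is not an integer, say the vertical one. Then every horizontal saddle connection is a loop. Such a loop divides the cone angle $4\pi$ into $\pi$ and $3\pi$. On the side of the angle $\pi$ it is a whole boundary component of a cylinder, and by symmetry that cylinder is simple.

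Now let $C$ be any simple cylinder, drawn horizontally, with core vector $u_1$ pointing to the right. Its top is a loop $\sigma$ at one zero, and its bottom is the loop $\eta(\sigma)$ at the other. Let $R$ be the cylinder above $\sigma$, so that $\eta(\sigma)$ lies in the top of $R$. The angle above $\sigma$ is $3\pi$, so $\sigma$ is not the whole bottom of $R$. Hence the core vector of $R$ is $u_1+u_2$, where $u_2$ is a positive multiple of $u_1$.

Join the ends of $\sigma$ to those of $\eta(\sigma)$ by two parallel segments across $R$, with vector $v$. They cut $R$ into parallelograms $R_1,R_2$, and they separate $C\cup R_1$ from the rest of $X$. On each of these two subsurfaces, glue the two segments together. Each cone angle is divided into $2\pi+2\pi$, so we obtain two flat tori $E_1\supset C$ and $E_2$, that is, a splitting. In $E_i$ the parallelogram $R_i$ closes up to an embedded open cylinder. Therefore $u_i$ is primitive in $\Lambda_i$ and $0<u_i\wedge v\le\operatorname{area}(E_i)$, so $u_i$ extends to an adapted basis.
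\end{proof}


\section{The normal form}\label{secnormal}

In this section we find a splitting with rectangular lattices in every orbit, and record the moves between such splittings. For $a+b=d$ and $\gcd(j,k,n)=1$, let $L(a,b;j,k)$ denote the splitting
$$
\Lambda_1=\Z\times a\Z,\qquad \Lambda_2=b\Z\times\Z,\qquad v=(j,k)/n,
$$
and also the resulting surface in $\A$. We call it {\em normal} if $0<k\le n$. In that case the slit is embedded whatever $j$ is. We will show:

\begin{theorem}\label{thmnormal}
Every $\SLZ$ orbit in $\A$ contains a normal $L(a,b;j,k)$.
\end{theorem}

\begin{proof}
Given a simple cylinder, make it horizontal by an element of $\SLZ$. Lemma~\ref{lemcyl} then provides a splitting with adapted bases
\begin{equation}\label{horizontal}
u_i=(w_i,0),\qquad f_i=(x_i,y_i),\qquad w_i,y_i>0 .
\end{equation}
The tori have areas $d_i=w_iy_i$. We look for a simple cylinder with $w_1y_2=1$.

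\smallskip\noindent{\em Step 1: a splitting with $\Lambda_1\wedge\Lambda_2=\Z$.}
Start from any simple cylinder. The group $\Lambda_1\wedge\Lambda_2$ is generated by $w_1y_2$, $w_2y_1$ and $f_1\wedge f_2$. A twist fixes the first two numbers and adds to the third an arbitrary multiple of
$$
(u_1+u_2)\wedge(f_2-f_1)=d_2-d_1+w_1y_2-w_2y_1 .
$$
A prime dividing all four numbers would divide $d_1d_2$ and $d_2-d_1$, hence both $d_1$ and $d_2$. It would then divide every element of $(\Lambda_1+\Lambda_2)\wedge(\Lambda_1+\Lambda_2)=\Z$, which is absurd. By \eqref{crt}, some twist achieves $\Lambda_1\wedge\Lambda_2=\Z$.

\smallskip\noindent{\em Step 2: a new cylinder.}
For this splitting, choose positively oriented bases $(g_i,e_i)$ of $\Lambda_i$ with $e_i$ pointing along $v$. The integers $g_1\wedge g_2$, $e_1\wedge g_2$ and $g_1\wedge e_2\ne0$ generate $\Z$. By \eqref{crt}, some $u=g_1+te_1$ satisfies $u\wedge\Lambda_2=\Z$. The slit is shorter than $e_1$, so $0<u\wedge v<\operatorname{area}(E_1)$. Hence the closed geodesics of $E_1$ in direction $u$ that miss the slit form a simple cylinder $C$.

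\smallskip\noindent{\em Step 3: the splitting attached to $C$.}
In any splitting with $C\subset E_1$, the group $\Z u+\Lambda_2$ consists of the periods of those cycles that have intersection number zero with the core of $C$. So $u\wedge\Lambda_2$ depends only on $C$. For the splitting \eqref{horizontal} attached to $C$, this means that $w_1y_2=1$. Thus $u_1=(1,0)$, and after a horizontal shear $f_2=(0,1)$. We have reached some $L(a,b;j,k)$, and the inequality $0<u_2\wedge v\le u_2\wedge f_2$ reads $0<k\le n$.
\end{proof}

\topic{Moves.}
The following relations are all that we need.

\begin{lemma}\label{lemmoves}
Let $X=L(a,b;j,k)$.
\begin{enumerate}
\item[(i)] $X\sim L(a,b;j\pm bk,k)$ and $X\sim L(a,b;j,k\pm aj)$.
\item[(ii)] If $X$ is normal, then $X\sim L(a,b;j\pm(b+1)(n-k),k)$.
\item[(iii)] If $X$ is normal, $t\in\Z$ and $0\le tn<j\le bn$, then $X=L(a+t,b-t;j-tn,k+tn)$.
\end{enumerate}
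\end{lemma}

\begin{proof}
(i) The shears $(x,y)\mapsto(x\pm by,y)$ and $(x,y)\mapsto(x,y\pm ax)$ preserve both lattices.

For the other two parts we apply Lemma~\ref{lemtwist} with $u_1=(1,0)$ and $f_1=(0,a)$.

(ii) Take $u_2=(b,0)$, $f_2=(0,1)$ and $z=(r,0)$, where $r=\pm(b+1)$. The twist keeps $\Lambda_1$, replaces $f_2$ by $(r,1)$, and replaces $j$ by $j+rn$. Now apply the shear $(x,y)\mapsto(x-ry,y)$.

(iii) Take $u_2=(0,-1)$, $f_2=(b,0)$ and $z=(-t,t)$.
\end{proof}


\section{The spin invariant}\label{secspin}

In this section $n$ is odd. We use Weierstrass points to tell two orbits apart:

\begin{proposition}\label{propspin}
If $n$ is odd and $k$ is even, then $L(d-1,1;1,k)\not\sim L(d-1,1;2,k)$.
\end{proposition}

\begin{proof}
Call a Weierstrass point $w$ {\em integer} if $n\int_{p_1}^{w}\omega\in\Z^2$. This depends neither on the path nor on the choice of the zero $p_1$. Affine maps respect hyperelliptic involutions, so the number of integer Weierstrass points is constant along an orbit.

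In a splitting, $\eta$ acts on each torus by $x\mapsto v-x$ and exchanges the two sides of the slit. Its six fixed points are therefore $(v+\lambda)/2\in E_i$, where $i=1,2$ and $\lambda$ runs through the nonzero classes of $\Lambda_i/2\Lambda_i$. Since $n$ is odd, such a point is integer exactly when $\lambda\equiv nv \pmod{2\Z^2}$. For our two surfaces the six values of $\lambda$ are
$$
(1,0),\ (0,d-1),\ (1,d-1)\qquad\mbox{and}\qquad(1,0),\ (0,1),\ (1,1).
$$
Modulo $2$, the class $(1,0)$ occurs in this list two more times than the class $(0,0)$. So the first surface has two more integer Weierstrass points than the second.
\end{proof}


\section{Tame splittings}\label{sectame}

In this section we prove Theorem~\ref{thmtame}. The main point is to treat one type at a time:

\begin{proposition}\label{proptype}
The surfaces that have a tame splitting of a given type $(a,b)$ lie in at most one orbit if $n$ is even, and in at most two if $n$ is odd.
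\end{proposition}

\topic{The integer $m$.}
Let $\Z^2/\Lambda_1$ and $\Z^2/\Lambda_2$ be cyclic of coprime orders $a$ and $b$, and put $N=ab$. There is a surjection
$$
\psi:\Z^2\to\Z/N,\qquad \psi(x,y)=\alpha x+\beta y,
$$
whose reductions modulo $a$ and $b$ have kernels $\Lambda_1$ and $\Lambda_2$. Let $m$ be the positive generator of $nv\wedge(\Lambda_1\cap\Lambda_2)$. It is unchanged when $\SLZ$ acts on the splitting. If we use this action to arrange $nv=(0,c)$, then
$$
m=cs,\qquad\mbox{where } s=\gcd(\beta,N).
$$
As $N$ is prime to $d=a+b$, we have $\gcd(s,d)=1$ and $\gcd(m,d)=\gcd(c,d)$.

\begin{proof}[Proof of Proposition~\ref{proptype}]
Among the tame splittings of type $(a,b)$ that occur in an orbit, choose one with $m$ minimal, and arrange $nv=(0,c)$. We claim:
\begin{equation}\label{claim}
\mbox{if } \gcd(q,s)=1 \mbox{ and } 0<qc<n,\quad\mbox{then}\quad m\mid d(n-qc).
\end{equation}

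A prime dividing $\alpha q+\beta$, $\beta q$ and $N$ would divide $\beta$, hence $s$, hence $\alpha$. This is impossible because $\psi$ is surjective. By \eqref{crt}, there is a vector $u=(q,1+tq)$ for which $\psi(u)$ is a unit. Since $u$ is primitive and $\Z^2=\Z u+\ker\psi$, we can choose $f\in\ker\psi$ with $u\wedge f=1$. Then $(au,f)$ and $(bu,f)$ are bases of $\Lambda_1$ and $\Lambda_2$. They are adapted, as $u\wedge v=qc/n$ lies between $0$ and $1$.

Twist by $z=rdu$, where $r\in\Z$. The new lattices again have cyclic quotients of orders $a$ and $b$, and their intersection has basis $(Nu,f+z)$. The new value of $m$ is thus
$$
m'=\gcd\bigl(Nqc,\ n(v+z)\wedge(f+z)\bigr)=\gcd\bigl(Nqc,\ nv\wedge f+rd(n-qc)\bigr).
$$
For $r=0$ this is $m$. By \eqref{crt}, a suitable $r$ gives $m'=\gcd(m,d(n-qc))$. The new splitting is then tame, because its content $c'$ divides $u\wedge n(v+z)=qc<n$, and $\gcd(c',d)=\gcd(m',d)\le\gcd(m,d)\le2$. Minimality forces $m'=m$, which proves \eqref{claim}.

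Taking $q=1$, we get $cs\mid d(n-c)$. Since $c$ is prime to $n$ it divides $d$, so $c\le2$ by tameness. Since $s$ is prime to $d$ it divides $n-c$. Suppose that $s>1$, so that $n\ge3$. If $c=1$, then \eqref{claim} applies with $qc=n-2$ and gives $s=2$. If $c=2$, then $n$ is odd, and \eqref{claim} with $qc=n-1$ gives $s=1$, a contradiction. Hence
$$
(c,s)=(1,1),\quad(1,2)\quad\mbox{or}\quad(2,1).
$$
The second case requires $n$ and $d$ to be odd. The third requires $n$ odd and $d$ even. So there is one possibility for even $n$, and there are at most two for odd $n$.

It remains to see that $(c,s)$ determines the orbit. Multiplying $\psi$ by a unit, we may assume that $\beta=s$. The shears $(x,y)\mapsto(x,y+tx)$ fix $v$ and change $\alpha$ by arbitrary multiples of $s$. As $\alpha$ is prime to $s$ and $s\le2$, we can reach $\alpha=1$. Now $\psi$ and $v$, and with them the splitting, are determined.
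\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtame}]
Let $a+b=d$ with $\gcd(a,b)=1$. Choose $k\in\{1,2\}$ so that $k+(b-1)n$ is even. Let $j=1$ if $n$ is even, and let $j$ take both values $1$ and $2$ if $n$ is odd. Lemma~\ref{lemmoves}(iii) gives
$$
L\bigl(a,b;\,j+(b-1)n,\,k\bigr)=L\bigl(d-1,1;\,j,\,k+(b-1)n\bigr).
$$
On both sides the content is at most $2$ and prime to $n$, so both splittings are tame. These surfaces represent one orbit for even $n$, and two orbits for odd $n$ by Proposition~\ref{propspin}. By Proposition~\ref{proptype} they account for all orbits of type $(a,b)$, and also for all orbits of type $(d-1,1)$. Hence every type yields the same one or two orbits.
\end{proof}


\section{Proof for prime $d$}\label{secprime}

In this section we prove Theorem~\ref{thmall} for prime $d$. By Theorem~\ref{thmnormal}, it is enough to consider a normal $X=L(a,b;j,k)$. Its content divides $k\le n$ and is prime to $n$, so it is less than $n$. This settles $d=2$, where the other conditions for tameness are automatic.

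\topic{Two operations.}
Tameness is invariant under all of $\GLZ$, including the reflections $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(y,x)$. These send $L(a,b;j,k)$ to $L(a,b;-j,k)$ and $L(b,a;k,j)$. Combined with Lemma~\ref{lemmoves}, they give two operations on normal forms that do not affect whether the surface is tame:
\begin{enumerate}
\item[(A)] replace $j$ by any integer congruent to $\pm j$ modulo $g=\gcd\bigl(bk,(b+1)(n-k)\bigr)$;
\item[(B)] if $tn<j\le(t+1)n$ and $0\le t<b$, pass to $L(b-t,a+t;k+tn,j-tn)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmall} for an odd prime $d$]
Here $\gcd(a,b)=1$, so the splitting is tame unless $d$ divides both $j$ and $k$. Assume that it does. Then $n$ is prime to $d$.

\smallskip\noindent{\em Case 1: $a>1$.} Use (A) to add $(b+1)(n-k)$ to $j$. Since $b+1<d$ and $n-k$ is prime to $d$, the new $j$ is not divisible by $d$, and the new splitting is tame.

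\smallskip\noindent{\em Case 2: $a=1$.} Use (A) to arrange $0<j\le bk\le bn$. Then (B) leads to
$$
L(d-1-t,\,1+t;\,k+tn,\,j-tn),\qquad 0\le t\le d-2 .
$$
If $t=0$, we are in Case~1. If $t>0$, then $d\nmid k+tn$. The splitting is then tame, because $1+t$ is prime to $d$.
\end{proof}


\section{Proof for $d=4$}\label{secfour}

In this section we finish the proof of Theorem~\ref{thmall}. For $d=4$ the argument of \S\ref{secprime} still applies, except at two points: we may have $(a,b)=(2,2)$ at the start, and Case~2 may produce $t=1$. We deal with these in turn.

\topic{Leaving $(a,b)=(2,2)$.}
Here $g$ divides $2k$ and $3n-k$. Let $j$ be the largest value not exceeding $n$ that (A) allows. If $j+k\le n$, then $j+2k$ lies in $(n,2n]$. If $j+k>n$, then $3n-k-j$ lies in $(n,2n]$, since $j=k=n$ is excluded by $\gcd(j,k,n)=1$. In both cases (A), followed by (B) with $t=1$, leads to a normal form with $(a,b)=(1,3)$.

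\topic{Avoiding $t=1$.}
Let $(a,b)=(1,3)$, and let $4$ divide $j$ and $k$. Then $n$ is odd and $4\le k<n$. From
$$
12n=4\cdot3k+3\cdot4(n-k)\ge7g
$$
we see that (A) can achieve $0\le j\le g/2<n$. If $j>0$, we get $t=0$.

If $j=0$, then $k$ is prime to $n$, so $g$ divides $\gcd(3k,12n)=12$. Thus (A) allows both $j=12$ and $j=24$. The value $12$ gives $t=0$ for $n\ge13$ and $t=2$ for $n=5$. The value $24$ gives $t=2$ for $n=9$ and $n=11$. This leaves $n=7$ and $k=4$, where Lemma~\ref{lemmoves}(i) and (iii) give
$$
L(1,3;12,4)=L(2,2;5,11)\sim L(2,2;5,1)\sim L(2,2;9,1)=L(3,1;2,8).
$$
The last splitting has content $2$ and is tame.

This completes the proof of Theorem~\ref{thmall}. Together with Theorem~\ref{thmtame} and Proposition~\ref{proporbits}, it proves Theorem~\ref{main}. \qed


\end{document}
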